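\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Divergence and Flexibility of $p$-Harmonic Maps as $p\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

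\subjclass[2020]{Primary 35J92, 35J94; Secondary 35J47, 49J45}

\keywords{$p$-Harmonic maps, $\infty$-Laplacian, Vector-valued Calculus of Variations in $L^\infty$, Absolute Minimals, $L^p$ approximation.}

\begin{abstract}
Let $u_p:\Om\subset\R^n\to\R^N$ be the $p$-Harmonic map with given Lipschitz boundary values. If $N=1$, then $u_p$ converges as $p\to\infty$ to the Absolute Minimal of
\[
\|Du\|_{L^\infty(\Om)}, \tag{1}
\]
and the limit is $\infty$-Harmonic. We show that each of these conclusions fails for maps. For all $n,N\geq2$ there are $C^1$ boundary values for which $u_p$ does not converge. In fact, \emph{no} approximation of minimizers of (1) which depends continuously on the data converges for all data. For $n\geq5$, \emph{any} Lipschitz map of $n-4$ variables occurs as a limit, on any prescribed compact subset of a convex domain. We also construct a domain and boundary values for which no subsequential limit of $u_p$ is an Absolute Minimal, and every limit violates the $\infty$-Laplace system classically on an open set.
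\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour as $p\to\infty$ of the solutions $u_p:\Om\subset\R^n\to\R^N$ of
\begin{equation}\label{plap}
\Div\big(|Du|^{p-2}Du\big)=0\ \text{ in }\Om,\qquad u=g\ \text{ on }\p\Om .
\end{equation}
Here $g$ is a fixed Lipschitz map and $|Du|$ is the Euclidean norm of the gradient matrix. The formal limit of \eqref{plap}, found by Katzourakis \cite{K1}, is the \emph{$\infty$-Laplace system}
\begin{equation}\label{inflap}
\Delta_\infty u:=\Big(Du\ot Du+|Du|^2[Du]^\bot\ot I\Big):D^2u=0,
\end{equation}
where $[Du]^\bot$ projects on the orthogonal complement of the range of $Du$. The corresponding limit of the energies is the supremal functional
\begin{equation}\label{sup}
\|Du\|_{L^\infty(\Om)} .
\end{equation}
A map is an \emph{Absolute Minimal} of \eqref{sup} if it minimizes on every $D\subset\subset\Om$ among Lipschitz maps with the same values on $\p D$.

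For $N=1$, the work of Aronsson \cite{A}, Bhattacharya, DiBenedetto and Manfredi \cite{BDM} and Jensen \cite{J} gives three fundamental facts:
\begin{itemize}
\item[(A)] \emph{the whole family $u_p$ converges as $p\to\infty$;}
\item[(B)] \emph{every limit is an Absolute Minimal of \eqref{sup};}
\item[(C)] \emph{every limit solves \eqref{inflap}, in the viscosity sense.}
\end{itemize}
The vectorial theory has been built on the expectation that these facts persist. In \cite{K2} Katzourakis introduced \emph{Rank-One Absolute Minimals}, which minimize under variations in one fixed direction of $\R^N$, and the more restrictive \emph{$\infty$-Minimal maps}. He proved that the latter characterize \eqref{inflap} among $C^2$ immersions, and that $C^2$ Rank-One Absolute Minimals solve the tangential system $Du\ot Du:D^2u=0$. This connects \eqref{inflap} with \eqref{sup}, but leaves open how either is related to actual limits of \eqref{plap}. Katzourakis and Shaw \cite{KS} later showed that \eqref{inflap} has many classical solutions with the same boundary values, so a selection principle is needed. Katzourakis and Pryer \cite{KP1} present $L^p$ approximation as such a principle and record the conjecture that the selected solution is unique. In \cite{KP2} they describe it as the main tool for constructing vectorial Absolute Minimals. See \cite{AK} and \cite[Section 2]{M} for recent accounts.

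Here we prove that (A), (B) and (C) are all false for maps.

In Theorem \ref{th1} we disprove (A) for \emph{all} $n,N\geq2$, with $C^1$ data. In the plane the domain is a rhombus and $Dg$ is close to the identity. The defect cannot be repaired by choosing a better sequence of exponents, or a better method. The theorem applies to every \emph{approximation scheme} (Definition \ref{def1}), and shows in particular that minimizers of \eqref{sup} cannot be selected continuously. The mechanism is hydrodynamic. Near the identity, a bound on $|Du|$ acts as a one-sided incompressibility condition. A slight stretching of the data, however close to a tip of the rhombus, then displaces every minimizer towards that tip by a definite amount at the centre. We place ever smaller such perturbations alternately at the two tips.

In Theorem \ref{th2} we show that the limits are \emph{flexible}. In any bounded convex domain of dimension $n\geq5$, an arbitrary Lipschitz map of $n-4$ variables coincides, on a prescribed compact set, with a limit of $p$-Harmonic maps having fixed boundary values. The reason is that a rapid oscillation of the data along a plane curve forces every minimizer to be almost constant on the disc spanned by the curve. The oscillation carries all the energy there, and it disappears in the limit. The same idea gives divergence in every bounded convex domain, the ball included, when $n\geq4$.

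One might still hope that \emph{some} subsequence has a good limit. Theorem \ref{th3} excludes this for $n\geq5$. On a suitable domain there is a datum for which \emph{no} limit is a Rank-One Absolute Minimal, and every limit violates the tangential system on a ball where it is a polynomial.

We close with the related work and the ideas that we borrow. Barron, Jensen and Wang \cite{BJW} constructed Absolute Minimals of general supremal functionals when $\min\{n,N\}=1$. For the operator norm of the gradient, see Sheffield and Smart \cite{SS} and Daskalopoulos and Uhlenbeck \cite{DU}; our arguments use the Euclidean norm in an essential way. Certifying minimality by a divergence-free field $\rho\,Du$, as we do in Lemma \ref{l5}, is an idea of Evans and Yu \cite{EY}, developed for maps in \cite{KP2} and by Katzourakis and Moser \cite{KM}. The map $\zeta^2/|\zeta|$, one of those used in that lemma, appears in \cite{SS} for another purpose. The expansion of $|Du|^2$ at the identity underlies the examples of \cite{KS}. That best $L^p$ approximations of a function may diverge as $p\to\infty$ goes back to Descloux \cite{D}, and Lemma \ref{l2} is a standard gliding hump argument.

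\subsection{Preliminaries.}\label{prelim}
Throughout, $N\geq2$ and $\Om\subset\R^n$ is a bounded connected open set with Lipschitz boundary. We identify $W^{1,\infty}(\Om)^N$ with the Lipschitz maps on $\overline\Om$, and $W^{1,\infty}_0(\Om)^N$ with those vanishing on $\p\Om$. We write $X:Y=\tr(X^\top Y)$, $|X|^2=X:X$ and $\|\cdot\|_\infty$ for the $L^\infty$ norm, and regard $\C=\R^2$ as a subspace of $\R^N$. For Lipschitz $g$ we set
\[
e(g):=\min\big\{\|Du\|_\infty:\ u\in g+W^{1,\infty}_0(\Om)^N\big\},
\]
and let $\M(g)$ be the set of minimizers. If $|Du|\leq t$ a.e., mollification shows that the restriction of $u$ to any affine plane also has gradient of norm at most $t$ a.e.\ on that plane.

For $p>n$, $u_p[g]$ denotes the unique minimizer of $\int_\Om|Du|^p$ in $g+W^{1,p}_0(\Om)^N$. Projection on a ball of $\R^N$ does not increase the energy, and H\"older's inequality applies, so
\begin{equation}\label{basic}
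\|u_p[g]\|_\infty\leq\|g\|_\infty,\qquad \|Du_p[g]\|_{L^q(\Om)}\leq e(g)\,|\Om|^{1/q}\quad\text{for }1\leq q\leq p .
\end{equation}

We use the following result of Dacorogna and Moser \cite[Theorem 2]{DM}. \emph{Let $\mathcal D\subset\R^2$ be a smooth bounded domain, and let $f\in C^{0,1/2}(\overline{\mathcal D})$ have mean zero. Then there is $\chi\in C^{1,1/2}(\overline{\mathcal D})^2$ with}
\begin{equation}\label{DM}
\Div\chi=f\ \text{ in }\mathcal D,\qquad\chi=0\ \text{ on }\p\mathcal D,\qquad\|\chi\|_{C^{1,1/2}}\leq C(\mathcal D)\|f\|_{C^{0,1/2}} .
\end{equation}

\section{Divergence of $p$-Harmonic Maps.}\label{section2}

We first isolate the two properties of $L^p$ approximation that matter.

\begin{definition}\label{def1}
An \emph{approximation scheme} on $\Om$ is a sequence of maps $S_j:W^{1,\infty}(\Om)^N\to C(\overline\Om)^N$ with the following properties.

\smallskip\noindent (i) If $g_i\to g$ uniformly and $\sup_i\|Dg_i\|_\infty<\infty$, then $S_jg_i\to S_jg$ uniformly for each fixed $j$.

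\smallskip\noindent (ii) For each $g$, every subsequence of $(S_jg)_j$ has a further subsequence which converges uniformly to an element of $\M(g)$.
\end{definition}

No linearity is assumed, and the limits in (ii) are only required to be ordinary minimizers.

\begin{theorem}[Divergence of approximations]\label{th1}
Let $n,N\geq2$. There is a bounded Lipschitz domain $\Om\subset\R^n$, a rhombus if $n=2$, such that:

\smallskip\noindent (i) For every approximation scheme on $\Om$ there is $g\in C^1(\overline\Om)^N$ for which $(S_jg)_j$ has two distinct uniform subsequential limits.

\smallskip\noindent (ii) In particular, for every sequence $n<p_j\to\infty$ there is $g\in C^1(\overline\Om)^N$ for which $u_{p_j}[g]$ does not converge.

\smallskip\noindent (iii) No selection $g\mapsto Sg\in\M(g)$ is continuous under uniform convergence of data with bounded gradients.
\end{theorem}

The proof occupies four lemmas. The first two are soft, and the third is the heart of the matter.

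\begin{lemma}\label{l1}
If $n<p_j\to\infty$, then $S_jg:=u_{p_j}[g]$ is an approximation scheme.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l1}}]
Property (ii) follows from \eqref{basic} and Morrey's embedding. For (i), fix $p$, choose $\e_i\to0$ with $\e_i>\|g_i-g\|_\infty$, and set
\[
d_i:=\big(1-\dist(\cdot,\p\Om)/\e_i\big)^+(g_i-g).
\]
The gradients $Dd_i$ are bounded and are supported on sets of measure tending to zero, so $d_i\to0$ in $W^{1,p}$. Comparison with $u_p[g]+d_i$ gives $\limsup_i\|Du_p[g_i]\|_{L^p}\leq\|Du_p[g]\|_{L^p}$. Hence every weak limit of $u_p[g_i]$ is a minimizer with boundary values $g$, and equals $u_p[g]$. The convergence is uniform because $p>n$.
\end{proof}

We say that a sequence $(g_k)$ \emph{can be built in arbitrarily small steps} if, once $g_1,\dots,g_k$ are chosen, $g_{k+1}$ can be chosen with $\|g_{k+1}-g_k\|_\infty$ as small as we wish.

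\begin{lemma}\label{l2}
Let $(S_j)$ be an approximation scheme. Suppose that maps $g_k$ with $\|Dg_k\|_\infty\leq T$ can be built in arbitrarily small steps. Then the steps can be chosen so that $g_k$ converges uniformly to some $g$ and, for some $j_1<j_2<\cdots$, the uniform distance from $S_{j_k}g$ to $\M(g_k)$ is at most $1/k$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l2}}]
Given $g_k$, use (ii) to find $j_k>j_{k-1}$ such that $S_{j_k}g_k$ is within $1/(2k)$ of $\M(g_k)$. By (i) there is $\de_k>0$ such that $\|S_{j_k}h-S_{j_k}g_k\|_\infty\leq1/(2k)$ whenever $\|Dh\|_\infty\leq T$ and $\|h-g_k\|_\infty\leq\de_k$. Require $\|g_{k+1}-g_k\|_\infty\leq2^{-k}\min\{\de_1,\dots,\de_k\}$. Then $\|g-g_k\|_\infty\leq\de_k$ for every $k$.
\end{proof}

In the next two lemmas $n=N=2$, and $\ga>0$ is a sufficiently small absolute constant. We set
\[
\e:=\ga^3,\qquad w(x):=1-\e|x|,\qquad \Om:=\{(x,y):|y|<w(x)\}.
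\]
The coordinates
\[
s:=\int_0^x\frac{dx'}{w(x')},\qquad Y:=\frac y{w(x)}
\]
map the rhombus $\Om$ onto the strip $\Sigma:=\R\times(-1,1)$, and $w=e^{-\e|s|}$. We measure the mean horizontal displacement at the centre by
\[
\Phi(u):=\frac12\int_{-1}^1u_1(0,y)\,dy .
\]
The following lemma says that if the obstruction to lowering the energy lies in the left half, then, no matter how far away it is, it pulls the centre to the left.

\begin{lemma}\label{l3}
Let $g\in W^{1,\infty}(\Om)^2$ and $t:=e(g)$. Assume that

\smallskip\noindent (a) $|Dg-I|\leq3\ga^2$ a.e., $\ t^2\geq2+2\ga^2$, and $g=\id$ on $\{|s|\leq2/\ga\}$;

\smallskip\noindent (b) there are $s_*>0$, $t'<t$ and $V\in g+W_0^{1,\infty}(\Om)^2$ such that $V=\id$ on $\{|s|\leq2/\ga\}$ and $|DV|\leq t'$ a.e.\ outside $\{-s_*\leq s\leq0\}$.

\smallskip\noindent Then $\Phi(u)<-\ga/100$ for every $u\in\M(g)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l3}}]
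Put $c:=1/100$. Suppose that $u\in\M(g)$ and $\Phi(u)\geq-c\ga$. We construct a variation which lowers $\|Du\|_\infty$. The constants $C$, and those implicit in $O(\cdot)$, are absolute.

\smallskip\noindent\emph{Step 1. A priori estimates.} For $\psi:\Sigma\to\R^2$ put $\hat\psi(x,y):=w(x)\psi(s,Y)$. Write $\nabla$ and $\Div$ for the operators in the variables $(s,Y)$, and a bar for the mean over $Y\in(-1,1)$. Then
\begin{equation}\label{hat}
D\hat\psi=\nabla\psi+w'\,(\psi-Y\p_Y\psi)\ot e_1,\qquad|w'|=\e .
\end{equation}
Write $u=g+\hat\psi$, so that $\psi=0$ on $\p\Sigma$. Since $t\leq\|Dg\|_\infty\leq\sqrt2+3\ga^2$, we have $|D\hat\psi|\leq3$. By \eqref{hat} we get first $|\p_Y\psi|\leq3$, then $|\psi|\leq3$, and then $|\nabla\psi|\leq C$. Thus $Du=I+\nabla\psi+O(\ga^2)$, and $|Du|^2\leq t^2$ gives
\[
2\Div\psi+|\nabla\psi|^2\leq A^2\ga^2\quad\text{a.e.},
\]
for an absolute constant $A\geq1$. Let $Q(s):=\overline{\psi_1}$, so that $Q(0)=\Phi(u)$. As $\psi$ vanishes at $Y=\pm1$, we have $\overline{\Div\psi}=Q'$ and $|Q|\leq\overline{|\p_Y\psi|}$. Hence
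\begin{equation}\label{riccati}
2Q'+Q^2\leq2Q'+\overline{|\nabla\psi|^2}\leq A^2\ga^2 .
\end{equation}
If $Q<-A\ga$ somewhere, \eqref{riccati} forces $Q\to-\infty$ as $s\to+\infty$. If $Q>A\ga$ somewhere, it forces $Q\to+\infty$ as $s\to-\infty$. But $Q$ is bounded, so $|Q|\leq A\ga$.

Integrating \eqref{riccati} now gives $\int_{R_j}|\nabla\psi|^2\leq C\ga$ on each rectangle $R_j:=(j-2,j+2)\times(-1,1)$, $j\in\mathbb Z$. Therefore $\|\nabla\psi\|_{L^4(R_j)}\leq C\ga^{1/4}$, and Morrey's inequality yields
\begin{equation}\label{holder}
\|\psi\|_{C^{0,1/2}(R_j)}\leq C\ga^{1/4}.
\end{equation}
Finally, set $\sigma:=c/A^2$. From $Q(0)\geq-c\ga$ and $2Q'\leq A^2\ga^2$ we obtain
\begin{equation}\label{Qlow}
Q(s)\geq-2c\ga\quad\text{for }-2\sigma\leq\ga s\leq0 .
\end{equation}

\smallskip\noindent\emph{Step 2. A comparison map.} Let $\pi:\R\to\R$ be the continuous function which equals $-A-c$ on $(-\infty,-2\sigma]$, equals $-3c$ on $[-\sigma,0]$, vanishes on $[1,\infty)$, and is affine on the two remaining intervals. Define the Poiseuille flow $\Pi$ and the difference $h$ by
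\[
\Pi(s,Y):=\tfrac32\,\ga\,\pi(\ga s)(1-Y^2)\,e_1,\qquad h:=\Pi-\psi .
\]
Then $\overline{h_1}=\ga\pi(\ga s)-Q$. By \eqref{Qlow}, the bound $|Q|\leq A\ga$ and \eqref{holder},
\begin{equation}\label{h}
\overline{h_1}\leq-c\ga\ \text{ for }s\leq0,\qquad\|h\|_{C^{0,1/2}(R_j)}\leq C\ga^{1/4}.
\end{equation}
Let $Z:=g+\hat\Pi$ on $\{\ga s\leq2\}$ and $Z:=V$ on $\{\ga s\geq2\}$. Both expressions equal $\id$ for $1\leq\ga s\leq2$, so $Z\in g+W^{1,\infty}_0(\Om)^2$. We have $|\nabla\Pi|=O(\ga)$ and $\Div\Pi=O(\ga^2)$. Hence, for an absolute constant $C_1$,
\begin{equation}\label{Z1}
|DZ-I|\leq C\ga,\qquad|DZ|^2\leq2+C_1\ga^2\qquad\text{on }\{\ga s\leq2\}.
\end{equation}
Take $\ga\leq\sigma$. On $\{-1\leq s\leq2/\ga\}$ we then have $g=\id$ and $|\pi|,|\pi'|\leq3c$. There
\begin{equation}\label{Z2}
|DZ|^2\leq2+\ga^2\big(3|\pi'|+9\pi^2\big)+O(\ga^4)\leq2+\ga^2\leq t^2-\ga^2 .
\end{equation}
Put $L:=(C_1+1)/(2c)$ and
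\[
\Lambda(s):=L\ga\min\{1,\max\{-s,0\}\},\qquad\kappa(s):=\exp\int_0^s\Lambda .
\]
Then $0<\kappa\leq1$, $\kappa'=\Lambda\kappa$, and $\kappa=1$ for $s\geq0$. Using \eqref{h} together with \eqref{Z1} for $s\leq-1$, and with \eqref{Z2} for $-1\leq s\leq2$, we find
\begin{equation}\label{Z3}
|DZ|^2+2\Lambda\overline{h_1}\leq t^2-\ga^2\qquad\text{on }\{s\leq2\}.
\end{equation}

\smallskip\noindent\emph{Step 3. A weighted variation.} The function $f:=\kappa'(\overline{h_1}-h_1)$ has mean zero on each cross-section of $\Sigma$ and vanishes for $s\geq0$. For small $\ga$, $\kappa$ varies by at most a factor $2$ on each $R_j$. So \eqref{h} gives $\|f\|_{C^{0,1/2}(R_j)}\leq C\ga^{5/4}\kappa(j)$.

Fix a smooth convex domain $\mathcal D$ with $(-1,1)^2\subset\mathcal D\subset R_0$. For each integer $j\leq0$ apply \eqref{DM} on $\mathcal D+je_1$ to $(1-|s-j|)^+f$, and extend the solution by zero. The sum of these solutions is a Lipschitz field $\chi$ on $\Sigma$ with
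\[
\Div\chi=f,\qquad|\chi|+|\nabla\chi|\leq C\ga^{5/4}\kappa,\qquad\chi=0\ \text{ on }\p\Sigma\text{ and for }s\geq2 .
\]
Define
\[
\xi_1:=\kappa\,(Z-u)+\hat\chi\ \in W^{1,\infty}_0(\Om)^2 .
\]
On $\{s\leq2\}$ we have $Z-u=wh$. Hence $D\xi_1=\kappa(DZ-Du)+B$ there, with $B:=\kappa'h\ot e_1+D\hat\chi$. By \eqref{hat} and \eqref{h},
\[
|B|\leq C\ga^{5/4}\kappa,\qquad\tr B=\kappa\big(\Lambda\overline{h_1}+O(\ga^4)\big).
\]
We use the identity $2Du:(DZ-Du)=|DZ|^2-|Du|^2-|DZ-Du|^2$ and the estimate
\begin{align*}
2Du:B&=2\tr B+2(DZ-I):B+2(Du-DZ):B\\
&\leq2\tr B+C\ga|B|+\kappa|Du-DZ|^2+|B|^2/\kappa .
\end{align*}
Together with \eqref{Z3}, they give on $\{s\leq2\}$
\begin{align*}
2Du:D\xi_1&\leq\kappa\big(|DZ|^2-|Du|^2+2\Lambda\overline{h_1}+C\ga^{9/4}\big)\\
&\leq\kappa\big(t^2-|Du|^2-\ga^2/2\big),
\end{align*}
provided $\ga$ is small. On $\{s\geq2\}$ we have $\xi_1=Z-u$, so $2Du:D\xi_1\leq|DZ|^2-|Du|^2$. There $|DZ|^2\leq\max\{t^2-\ga^2,t'^2\}$ by \eqref{Z2} and (b). Since $t^2-|Du|^2\geq0$ and $\kappa\leq1$, there is $c_1>0$ such that
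\begin{equation}\label{xi1}
2Du:D\xi_1\leq t^2-|Du|^2-c_1\kappa\qquad\text{a.e.\ in }\Om .
\end{equation}

\smallskip\noindent\emph{Step 4. The left tip.} The gain in \eqref{xi1} degenerates as $s\to-\infty$, and there we use (b). Let $\eta(s)$ be a Lipschitz cutoff equal to $1$ for $s\leq-s_*-1$ and to $0$ for $s\geq-s_*$. Put $\xi_2:=\eta\,(V-u)\in W^{1,\infty}_0(\Om)^2$. On $\{s\leq-s_*-1\}$,
\[
2Du:D\xi_2\leq t^2-|Du|^2-(t^2-t'^2).
\]
On the rest of $\Om$, the quantity $Du:D\xi_2$ is bounded and $\kappa$ is bounded away from zero. So for small $\theta\in(0,1)$ the field $\xi:=\xi_1+\theta\xi_2$ satisfies
\[
2Du:D\xi\leq2(t^2-|Du|^2)-c_2\qquad\text{a.e.\ in }\Om,
\]
with some $c_2>0$. For $0<\de\leq1/2$ it follows that
\[
|D(u+\de\xi)|^2\leq t^2-c_2\de+\de^2\|D\xi\|_\infty^2 .
\]
For small $\de$ this contradicts $t=e(g)$.
\end{proof}

\begin{lemma}\label{l4}
One can build, in arbitrarily small steps, maps $g_k\in C^1(\overline\Om)^2$ which converge in $C^1(\overline\Om)^2$, satisfy $|Dg_k-I|\leq3\ga^2$, and have
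\[
(-1)^k\Phi(u)>\ga/100\quad\text{for all }u\in\M(g_k).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l4}}]
\emph{Step 1. The energy of a tip.} Let $\mathcal C:=\{|y|<\e x\}$. Let $\tau\leq\sqrt2$ be the least value of $\|DU\|_{L^\infty(\mathcal C)}$ among Lipschitz maps with $U=\id$ on $\p\mathcal C$. It is attained, by the Arzel\`a--Ascoli theorem, and we fix a minimizer $U$. Integrating in $y$ gives $|U-\id|\leq3\e x$. By the divergence theorem, the mean of $\tr DU$ over $\mathcal C\cap\{x<1\}$ is at least $2-6\e$. Thus $\tau\geq\sqrt2(1-3\e)$.

Scaling and compactness also give the following statement.

\smallskip\noindent $(*)$ \emph{For each $\tau'<\tau$ there is $\ell>0$ such that, for all $r>0$, every Lipschitz map $v$ on $\mathcal C\cap\{r<x<re^\ell\}$ which equals $\id$ on the two slanted sides has $\|Dv\|_\infty>\tau'$.}

\smallskip\noindent Indeed, otherwise we rescale so that $r=e^{-\ell/2}$ and let $\ell\to\infty$. A limit is a competitor on $\mathcal C$ with gradient bounded by $\tau'$.

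\smallskip\noindent\emph{Step 2. Dilations about the tips.} Let $z_\pm:=(\pm1/\e,0)$ be the tips of $\Om$, and put $U_-:=U$ and $U_+:=-U(-\,\cdot)$. Let $\la:\R\to[1,\infty)$ be smooth, equal to $1$ on $[-2,2]$, and constant near $+\infty$ and near $-\infty$. With $\eta:=\min\{1,(\e|s|-1)^+\}$, define for $z=(x,y)\in\Om$ with $\pm x\geq0$
\begin{align*}
g_\la(z)&:=z_\pm+\la(\e s)\,(z-z_\pm),\\
V_\la(z)&:=z_\pm+\la(\e s)\big[(1-\eta)(z-z_\pm)+\eta\,U_\pm(z-z_\pm)\big].
\end{align*}
These maps agree on $\p\Om$, and both equal $\id$ for $|s|\leq1/\e$. Also $g_\la$ is smooth on $\overline\Om$. We have $|z-z_\pm|\leq2w/\e$ and $|D(\e s)|=\e/w$, while $|U_\pm(z-z_\pm)-(z-z_\pm)|\leq3w$ and $|U_\pm(z)|\leq\tau|z|$. Consequently
\begin{equation}\label{gV}
|Dg_\la-\la I|\leq2|\la'|,\qquad|DV_\la|\leq\max\big\{\sqrt2+3\e,\ \tau(\la+2|\la'|)\big\},
\end{equation}
where $\la,\la'$ are evaluated at $\e s$.

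\smallskip\noindent\emph{Step 3. The induction.} Set $a_k:=1+(2-2^{-k})\ga^2$ for $k\geq0$. For small $\ga$,
\begin{equation}\label{a0}
a_0\tau\geq\sqrt2+3\e,\qquad(a_0\tau)^2\geq2+2\ga^2 .
\end{equation}
Starting from $\la_0\equiv1$, we construct profiles $\la_k$ as in Step 2 with $\la_k+2|\la_k'|\leq a_k$, and put $g_k:=g_{\la_k}$. By \eqref{gV}, $|Dg_k-I|\leq\sqrt2(a_k-1)\leq3\ga^2$.

Let $k$ be odd, and put $\bar a_k:=(a_{k-1}+a_k)/2$. Let $\ell_k$ be given by $(*)$ for $\tau'=\tau a_{k-1}/\bar a_k$. We change $\la_{k-1}$ only on a half-line $(-\infty,-\varrho_k]$, $\varrho_k\geq2$, on which it is constant. Moving towards $-\infty$, the function $\la_k$ rises to $\bar a_k$ and keeps this value on an interval of length $\ell_k$. It then descends to $a_{k-1}$ and stays there. The transitions are made so slowly that $2|\la_k'|\leq a_k-\bar a_k$ on them.

By $(*)$, applied on the plateau, $e(g_k)>a_{k-1}\tau$. Outside a compact subinterval of $(-\infty,0)$ we have $\la_k+2|\la_k'|\leq a_{k-1}$. By \eqref{gV} and \eqref{a0}, Lemma \ref{l3} applies with $V=V_{\la_k}$ and $t'=a_{k-1}\tau$. Hence $\Phi<-\ga/100$ on $\M(g_k)$.

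For even $k$ we do the same near $+\infty$. The symmetry $u\mapsto-u(-\,\cdot)$ exchanges the tips and reverses the sign of $\Phi$, so $\Phi>\ga/100$ on $\M(g_k)$.

We have $\|g_k-g_{k-1}\|_\infty\leq Ce^{-\varrho_k}/\e$, and $\varrho_k$ may be as large as we wish. For $k\geq3$, both $\la_k$ and $\la_{k-1}$ take values in $[a_{k-3},a_k]$ on the modified half-line. So \eqref{gV} gives $\|Dg_k-Dg_{k-1}\|_\infty\leq C2^{-k}$, and $g_k$ converges in $C^1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
If $n=N=2$, combine Lemmas \ref{l2} and \ref{l4}. The sequence $S_jg$ has one subsequential limit with $\Phi\leq-\ga/100$ and another with $\Phi\geq\ga/100$. This proves (i).

In general we regard $g_k$ as $\R^N$-valued. If $n\geq3$, we also replace the rhombus $\Om$ by the Lipschitz domain of revolution
\[
\big\{(x,\zeta)\in\R\times\R^{n-1}:\ (x,|\zeta|-2)\in\Om\big\},
\]
and use the data $g_k(x,|\zeta|-2)$. This extension preserves the norm of the gradient, so every minimizer of the new problem has gradient bounded by $e(g_k)$. Its first two components, restricted to a fixed meridian section, therefore form an element of $\M(g_k)$. The same argument applies.

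Part (ii) follows from Lemma \ref{l1}. For (iii), note that a continuous selection $S$ would give the scheme $S_j:=S$, which always converges.
\end{proof}

\section{Flexibility of the Limits.}\label{section3}

We now ask which maps arise as limits. For $n\geq4$ we write $x=(x',x'')\in\C^2\times\R^{n-4}$, and regard a map of $x''$ as a map on $\R^n$.

\begin{theorem}[Prescribed limits]\label{th2}
Let $\Om\subset\R^n$ be a bounded convex domain and let $(S_j)$ be an approximation scheme on $\Om$, for instance $S_jg=u_{p_j}[g]$.

\smallskip\noindent (i) Let $n\geq5$, let $K\subset\Om$ be compact and let $b:\R^{n-4}\to\R^N$ be any Lipschitz map. Then there is a Lipschitz $g$ such that a subsequence of $S_jg$ converges uniformly to a map $u$ with
\[
u(x)=b(x'')\quad\text{for all }x\in K .
\]

\smallskip\noindent (ii) Let $n\geq4$. Then there is a Lipschitz $g$ for which $S_jg$ does not converge.
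\end{theorem}

The following lemma shows that a small change of the data near a plane curve can prescribe the value of all minimizers at an interior point.

\begin{lemma}\label{l5}
Let $\Om$ be bounded and convex, and let $G\in W^{1,\infty}(\Om)^N$ and $t>0$ satisfy $\|DG\|_\infty\leq t$. Let $P_1,\dots,P_M$ be pairwise disjoint affine $2$-planes, and let $x_i\in D_i:=P_i\cap\Om$. Suppose that, near $\overline{D_i}$ in $\overline\Om$, the map $G$ agrees with a Lipschitz map on $\R^n$ which is invariant under translations parallel to $P_i$ and has gradient bounded by $t/6$.

Let $\de>0$, and let $O$ be an open set containing the curves $\p D_i=P_i\cap\p\Om$. Then there are Lipschitz maps $W$ and $G'$ on $\overline\Om$, equal on $\p\Om$, such that:

\smallskip\noindent (a) $\|DW\|_\infty\leq t$, $\ \|DG'\|_\infty\leq t+\de$ and $\|G'-G\|_\infty\leq\de$;

\smallskip\noindent (b) $G'=G$ outside $O$, and $W=G'=G$ at distance at least $\de$ from $\bigcup_iP_i$;

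\smallskip\noindent (c) if $v:\overline{D_i}\to\R^N$ is Lipschitz, $v=G'$ on $\p D_i$ and $|Dv|\leq t$ a.e.\ in $D_i$, then $v(x_i)=G(x_i)$.

\smallskip\noindent In particular, $u(x_i)=G(x_i)$ for every $u\in\M(G')$ and every $i$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l5}}]
For an integer $m\geq2$ consider, in polar coordinates on $\R^2$,
\[
U_m:=\frac{r\,e^{\mathrm im\theta}}{\sqrt{1+m^2}},\qquad\rho:=r^{m^2-1}.
\]
Then $|U_m|\leq r/m$ and $|DU_m|=1$ away from the origin. The field $\rho\,DU_m$ is locally Lipschitz, and it is divergence-free because $r^{-1}(r\rho)'=m^2\rho/r$.

Let $D\subset\R^2$ be a bounded convex domain and $a\in\R^N$. If $v$ is Lipschitz and equals $a+tU_m$ on $\p D$, integration by parts gives
\begin{equation}\label{calib}
\int_D\rho\,|Dv|^2=t^2\int_D\rho+\int_D\rho\,|Dv-tDU_m|^2 .
\end{equation}
Hence $|Dv|\leq t$ forces $v=a+tU_m$ in $D$.

Identify $P_i$ isometrically with $\R^2$, with origin at $x_i$. Let $U_m^i$ be the composition of $U_m$ with the orthogonal projection on $P_i$, and let $d_i:=\dist(\cdot,P_i)$. Choose $0<\mu<\de$ so small that the sets $\overline\Om\cap\{d_i\leq\mu\}$ are disjoint and lie in the neighbourhoods of the hypothesis. Then choose $m$ with $|U_m^i|\leq\mu/4$ on $\overline\Om$. On $\{d_i\leq\mu\}$ define
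\[
W:=(1-\eta)\big(G(x_i)+tU_m^i\big)+\eta\,G,\qquad\eta:=d_i^2/\mu^2,
\]
and put $W:=G$ elsewhere.

On $\{d_i\leq\mu\}$ we have $|G-G(x_i)|\leq td_i/6$, and so $|W-G|\leq t\mu$. The part of $DW$ parallel to $P_i$ has norm $(1-\eta)t$. The orthogonal part has norm at most
\[
\eta\,\frac t6+\Big(\frac{td_i}6+\frac{t\mu}4\Big)\frac{2d_i}{\mu^2}=\frac t2\big(\eta+\sqrt\eta\big)\leq t\sqrt\eta .
\]
Thus $|DW|^2\leq t^2\big((1-\eta)^2+\eta\big)\leq t^2$.

Let $\phi\in C_c^\infty(O;[0,1])$ be independent of $\mu$ and equal to $1$ near $\bigcup_i\p D_i$. Put $G':=(1-\phi)G+\phi W$. For small $\mu$ we have $\phi=1$ on $\p\Om\cap\{d_i\leq\mu\}$, so $G'=W$ on $\p\Om$. Moreover $|DG'|\leq t+t\mu\|D\phi\|_\infty$. This gives (a) and (b) for small $\mu$.

On $\p D_i$ we have $G'=G(x_i)+tU_m^i$. So (c) follows from \eqref{calib} and $U_m(0)=0$. Finally $e(G')\leq\|DW\|_\infty\leq t$, so (c) applies to the restriction of any $u\in\M(G')$.
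\end{proof}

To iterate Lemma \ref{l5}, the new planes must avoid all earlier modifications. This is where the dimension enters. Let $n\geq5$, let $b$ be a Lipschitz map of $x''$, and let $K\subset\Om$ be a compact set which is the closure of its nonempty interior. Put $d:=\dist(K,\p\Om)$. We call $G$ \emph{tame} if $G=b$ outside finitely many closed balls, centred on $\p\Om$, whose radii satisfy
\begin{equation}\label{tame}
\sum_\nu r_\nu^2<c_0\,d^2 .
\end{equation}
Here $c_0\leq1/4$ is a small absolute constant, fixed in the next proof.

\begin{lemma}\label{l6}
Let $G$ be tame, let $t>0$ satisfy $t\geq\max\{\|DG\|_\infty,6\|Db\|_\infty\}$, and let $k\geq1$. Then there are points $x_1,\dots,x_M$, which are $1/k$-dense in $K$, and planes $P_i$ with $x_i\in P_i\subset\{x''=x_i''\}$, which satisfy the hypotheses of Lemma \ref{l5}. Moreover $G(x_i)=b(x_i)$, and $O$ can be chosen so that $G'$ is tame.
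\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l6}}]
Choose a finite $1/k$-dense subset of $K$ whose points have distinct components $x_i''$. For each complex line $\ell\in\mathbb{CP}^1$ consider the plane $(x_i'+\ell)\times\{x_i''\}$.

The $\nu$-th ball meets $\C^2\times\{x_i''\}$ in a set of diameter at most $2r_\nu$, at distance at least $d/2$ from $x_i$. The lines $\ell$ whose planes meet this ball therefore form a set of diameter at most $Cr_\nu/d$ in $\mathbb{CP}^1$. Its area is at most $Cr_\nu^2/d^2$. If $c_0$ is small, \eqref{tame} shows that these sets do not cover $\mathbb{CP}^1$. So some plane $P_i$ of this form misses all the balls.

The planes $P_i$ are disjoint. Near $\overline{D_i}$ we have $G=b$, and $b$ is invariant under translations parallel to $P_i$. The convex curves $\p D_i$ have finite length. They can thus be covered by finitely many open balls, centred on them, for which the sum of the squared radii is as small as we wish. Let $O$ be the union of these balls. Since \eqref{tame} is strict, $G'$ is tame.
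\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
In both parts we use the levels
\begin{equation}\label{levels}
t_k:=(2-2^{1-k})\,t_1,\qquad k\geq1,
\end{equation}
which increase strictly to $2t_1$. At step $k$ we apply Lemma \ref{l5} with $t=t_k$ and an arbitrarily small $\de\leq t_{k+1}-t_k$.

\smallskip\noindent (i) Enlarge $K$ so that it is the closure of its nonempty interior, and take $t_1>6\|Db\|_\infty$. Starting from $G_0:=b$, Lemmas \ref{l5} and \ref{l6} build tame maps $G_k$ in arbitrarily small steps, with $\|DG_k\|_\infty\leq t_{k+1}$. Every $u\in\M(G_k)$ agrees with $b$ on a $1/k$-dense subset of $K$, so $|u-b|\leq4t_1/k$ on $K$. By Lemma \ref{l2}, $S_{j_k}g\to b$ uniformly on $K$. Definition \ref{def1}(ii) provides a subsequence converging on $\overline\Om$.

\smallskip\noindent (ii) We may assume $0\in\Om$. The planes $P^0:=\C\times\{0\}\times\{0\}$ and $P^1:=\{0\}\times\C\times\{0\}$ meet only at $0$. Hence there are smooth maps $G_0^0,G_0^1$ which agree on a neighbourhood $\mathcal N$ of $\p\Om$, and for which $G_0^i=i\,e_1$ near $P^i\cap\overline\Om$, $i=0,1$. Let $t_1>0$ bound their gradients.

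At step $k$, let $i\in\{0,1\}$ have the parity of $k$. Choose a plane $P\neq P^i$, parallel to $P^i$, through a point $x_k\in\Om$ with $|x_k|\leq1/k$. Take it so close to $P^i$ that $G_{k-1}^i=i\,e_1$ near $P\cap\overline\Om$, and that $P\cap\p\Om$ misses $P^0\cup P^1$. Apply Lemma \ref{l5} to $G=G_{k-1}^i$ and $P$, with a bounded $O\subset\mathcal N$ whose closure misses $P^0\cup P^1$. Add $G'-G$ to both $G_{k-1}^0$ and $G_{k-1}^1$.

The resulting maps $G_k^0,G_k^1$ agree on $\mathcal N$, are unchanged near $P^0\cup P^1$, and have gradients bounded by $t_{k+1}$. So the induction continues. Every $u\in\M(G_k^0)=\M(G_k^1)$ satisfies $u(x_k)=i\,e_1$, whence $|u(0)-i\,e_1|\leq2t_1/k$. By Lemma \ref{l2} applied to $(G_k^0)$, the sequence $(S_jg)(0)$ accumulates at both $0$ and $e_1$.
\end{proof}

\begin{remark}
Scalar limits of $p$-Harmonic functions are differentiable everywhere, by a theorem of Evans and Smart \cite{ES}. In Theorem \ref{th2}(i) we may choose $b$ to be non-differentiable on a dense set. Then the limit is not $C^1$ on any open subset of $K$. So vectorial limits do not even have partial $C^1$ regularity.
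\end{remark}

\section{Failure of Absolute Minimality for All Limits.}\label{section4}

Theorem \ref{th2} controls one subsequence only. To control all of them we run the construction alternately in two chambers, so that one chamber is under control while the other passes from one step to the next. For $n\geq5$ let
\begin{align*}
H_\pm&:=\{|x\mp e_n|<64,\ \pm x_n>1\},\\
\Om&:=H_+\cup H_-\cup\{x_1^2+\dots+x_{n-1}^2<1,\ |x_n|\leq1\}.
\end{align*}
Thus $\Om$ is a Lipschitz domain consisting of two half-balls joined by a neck. Let $A_\pm:=H_\pm\cap\{\pm x_n>33\}$, and let $K_\pm\subset A_\pm$ be the closed unit ball centred at $\pm40e_n$.

\begin{theorem}[All limits can be prescribed]\label{th3}
Let $n\geq5$, $N\geq2$, and let $b:\R^{n-4}\to\R^N$ be Lipschitz. There is $g\in W^{1,\infty}(\Om)^N$ with the following property. If $p_j\to\infty$ and $u_{p_j}[g]\to u$ uniformly, then $u(x)=b(x'')$ on at least one of the balls $K_+$, $K_-$.
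\end{theorem}

\begin{corollary}[Failure of (B) and (C)]\label{cor}
For $n\geq5$ and $N\geq2$ there is $g\in W^{1,\infty}(\Om)^N$ such that no subsequential limit of $u_p[g]$ as $p\to\infty$ is an Absolute Minimal, or even a Rank-One Absolute Minimal. Every such limit is a polynomial on some ball, and satisfies $\Delta_\infty u\neq0$ at every point of that ball.
\end{corollary}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Take $b=x_n^2e_1$ on $\overline\Om$. On $K_\pm$ we have $[Db]^\bot\Delta b=0$ and
\[
Db\ot Db:D^2b=8x_n^2e_1\neq0 .
\]
By \cite{K2}, a $C^2$ Rank-One Absolute Minimal solves $Du\ot Du:D^2u=0$. So $b$ is not one in the interior of either ball.
\end{proof}

Theorem \ref{th3} rests on the fact that high energy in one chamber cannot spread through the neck into the other.

\begin{lemma}\label{l7}
Let $g\in W^{1,\infty}(\Om)^N$ and $v\in g+W_0^{1,\infty}(\Om)^N$ both vanish on $\{|x_n|\leq33\}$. Suppose that $\|g\|_\infty\leq t$ and $\|Dg\|_\infty\leq2t$. Then, for $p\geq4n$ and a constant $C_2=C_2(n)$,
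\[
\int_{A_\pm}|Du_p[g]|^p\leq\int_{A_\pm}|Dv|^p+C_2\,p\,t^p .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{l7}}]
We treat $A_+$. Write $u:=u_p[g]$ and $r:=|x-e_n|$, and let $\Sigma_r$ be the hemisphere of radius $r$ in $H_+$. For $1\leq r\leq32$ define
\[
F(r):=\int_{H_+\cap\{|x-e_n|>r\}}|Du|^{p-2}Du:(Du-Dv),
\]
and, for a.e.\ such $r$,
\[
E(r):=\int_{\Sigma_r}|Du|^p,\qquad R(r):=\int_{\Sigma_r}|Du|^{p-2}|\p_ru|^2 .
\]
Then $0\leq R\leq E$. Also $F'=-E$, because $v=0$ for $r\leq32$. By convexity of $|\cdot|^p$,
\[
\int_{A_+}|Du|^p\leq\int_{A_+}|Dv|^p+pF(32).
\]
It suffices to prove $F(32)\leq C_2t^p$. We may assume $F(32)>0$, so that $F$ is positive and nonincreasing.

Test \eqref{plap} on $H_+$ with $\varphi(r)(u-v)$, where $\varphi=0$ for $r\leq1$ and $\varphi=1$ for $r\geq32$. Since $|u|\leq t$ by \eqref{basic}, this gives, for a.e.\ $r\in(1,32)$,
\[
F(r)=-\int_{\Sigma_r}|Du|^{p-2}\,u\cdot\p_ru\leq t\int_{\Sigma_r}|Du|^{p-1}.
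\]
We integrate this over $(1,2)$ and use \eqref{basic}. We also integrate it over $(8,16)$, using $t|Du|^{p-1}\leq|Du|^p+t^p$ and $\int_8^{16}E\leq F(8)$. The results are
\begin{equation}\label{F1}
F(2)\leq(2t)^p|\Om|,\qquad8F(16)\leq F(8)+t^p|\Om| .
\end{equation}

For $\varphi\in C_c^\infty(1,32)$, the flow of $\varphi(r)(x-e_n)$ on $H_+$ preserves the flat part of the boundary, on which $u=0$. It is therefore an admissible inner variation, and minimality yields the Pohozaev identity
\[
\int_1^{32}\Big((n-p)\,\varphi\,E+r\varphi'\,(E-pR)\Big)\,dr=0 .
\]
Since $F'=-E$, there is a constant $\beta$ such that
\[
r(pR-E)+(p-n)F=\beta\qquad\text{a.e.\ in }(1,32).
\]
As $\int_{16}^{32}E\leq F(16)$, we may evaluate this at some $r\in(16,32)$ with $E(r)\leq F(16)/16$. We get $\beta\leq3pF(16)$. Hence
\[
rF'+(p-n)F=\beta-rpR\leq3pF(16)\qquad\text{a.e.\ in }(1,32).
\]
Multiply by $r^{p-n-1}$ and integrate over $(2,8)$. Since $3p/(p-n)\leq4$, \eqref{F1} gives
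\[
F(8)\leq4^{n-p}F(2)+4F(16)\leq4^nt^p|\Om|+\tfrac12\big(F(8)+t^p|\Om|\big).
\]
So $F(32)\leq F(8)\leq(2\cdot4^n+1)|\Om|\,t^p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
After multiplying $b$ by a cutoff function of $x_n$, we may assume that $b=0$ for $|x_n|\leq34$. Take $t_1\geq6\|Db\|_\infty+\|b\|_{L^\infty(\Om)}+1$, and define $t_k$ by \eqref{levels}.

Start from $G_0:=b$. Write $A_k:=A_+$ and $K_k:=K_+$ for odd $k$, and $A_k:=A_-$ and $K_k:=K_-$ for even $k$. At step $k$ we apply Lemmas \ref{l5} and \ref{l6} to $G_{k-1}$ in the convex domain $A_k$, with compact set $K_k$, level $t_k$, and
\[
\de\leq\min\{2^{-k},\,t_{k+1}-t_k\}.
\]
This gives points $x_i^k$, discs $D_i^k$, and maps $W_k$ and $G_k$. By Lemma \ref{l5}(b) these maps equal $G_{k-1}$ for $|x_n|\leq38$, so we may extend them by $G_{k-1}$ to the rest of $\Om$. Then $W_k=G_k$ on $\p\Om$, $\|DW_k\|_\infty\leq t_k$ and $\|DG_k\|_\infty\leq t_{k+1}$. Both $\|G_k-G_{k-1}\|_\infty$ and the measure of $\{G_k\neq G_{k-1}\}$ can be made arbitrarily small by the choice of $\de$.

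Put $C_3:=C_2+|\Om|+1$. We claim that after step $k$ there are $\beta_k>0$ and $q_k>\max\{4n,k,q_{k-1}\}$, where $q_0:=0$, with the following property. If $p\geq q_k$ and $u\in W^{1,p}(A_k)^N$ satisfies
\begin{equation}\label{near}
\int_{A_k}|Du|^p\leq C_3\,p\,t_k^p,\qquad|u-G_k|\leq\beta_k\ \text{ on }\bigcup_i\p D_i^k,
\end{equation}
then
\begin{equation}\label{pin}
|u(x_i^k)-b(x_i^k)|\leq1/k\quad\text{for all }i .
\end{equation}
Otherwise we take counterexamples with $p\to\infty$ and $\beta_k\to0$. By H\"older's and Morrey's inequalities, a subsequence converges uniformly on $\overline{A_k}$. The limit has gradient bounded by $t_k$ and equals $G_k$ on the curves $\p D_i^k$. By Lemma \ref{l5}(c) it equals $b$ at every $x_i^k$, which is a contradiction.

The numbers $\beta_k$ and $q_k$ are known before step $k+1$. We can therefore make the successive steps so small that $g:=\lim_kG_k$ satisfies, for every $k\geq1$,
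\[
\|g-G_k\|_\infty\leq\beta_k,\qquad|\{g\neq G_k\}|\leq5^{-q_k}.
\]
Moreover $\|g\|_\infty\leq t_1$, $\|Dg\|_\infty\leq2t_1$, and $g=0$ on $\{|x_n|\leq33\}$.

Now let $q_k\leq p\leq q_{k+1}$ and set $v:=W_k+g-G_k$. This map equals $g$ on $\p\Om$, vanishes on $\{|x_n|\leq33\}$, and has $|Dv|\leq5t_k$. Step $k+1$ takes place in the other chamber, so $G_{k+1}=G_k$ on $A_k$. Hence $v=W_k$ on $A_k$ outside a set of measure at most $5^{-q_{k+1}}$, and
\[
\int_{A_k}|Dv|^p\leq(|\Om|+1)\,t_k^p .
\]
By Lemma \ref{l7} with $t=t_k$, the map $u_p[g]$ satisfies the first condition in \eqref{near}. It satisfies the second because $\p D_i^k\subset\p\Om$. So \eqref{pin} holds for $u_p[g]$ whenever $q_k\leq p\leq q_{k+1}$.

These intervals cover $[q_1,\infty)$. Suppose that $p_j\to\infty$ and $u_{p_j}[g]\to u$ uniformly. Then $p_j\in[q_{k_j},q_{k_j+1}]$ for large $j$, with $k_j\to\infty$. Along a subsequence all $k_j$ have the same parity. The points $x_i^{k_j}$ are then $1/k_j$-dense in one fixed ball $K_\pm$, and \eqref{pin} gives $u=b$ on that ball.
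\end{proof}

\begin{remark}
Our results concern approximation, and do not assert that Absolute Minimals fail to exist. They also leave two questions open. Corollary \ref{cor} needs $n\geq5$, and we do not know whether (B) holds for $2\leq n\leq4$. The data are $C^1$ in Theorem \ref{th1} and Lipschitz in Theorems \ref{th2} and \ref{th3}, and we do not know whether (A) can fail when both the domain and the data are $C^\infty$.
\end{remark}

\end{document}
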